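\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage{geometry}
\usepackage[colorlinks,citecolor=red]{hyperref}

\newcommand{\vol}{\mathrm{vol}}
\newcommand{\hvol}{\widehat{\mathrm{vol}}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\lct}{\mathrm{lct}}
\newcommand{\mult}{\mathrm{mult}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\Fut}{\mathrm{Fut}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\ini}{\operatorname{in}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fg}{\mathfrak{g}}
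\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\fR}{\mathfrak{R}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{A Short Proof of the Algebraicity of Metric Tangent Cones}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Li, Wang and Xu showed that a K-semistable log Fano cone has a unique K-polystable special degeneration, and deduced the conjecture of Donaldson and Sun on metric tangent cones. We give a short proof of their theorem. Two degenerations with zero Futaki invariant span a family over $\bA^2$. A count of basis vectors shows that every log canonical center of this family contains the central fiber, which is then klt by adjunction. The argument treats quasi-regular and irregular cones at once. It needs neither the ACC for log canonical thresholds nor a minimal model program on test configurations, and it also gives the torus-equivariant criterion for K-polystability.
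\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

All varieties are complex. Let $o$ be a point of a Gromov--Hausdorff limit $M_\infty$ of K\"ahler--Einstein Fano manifolds. Donaldson and Sun \cite{DS17} reach the metric tangent cone $C$ at $o$ by two degenerations, the first from the germ $(M_\infty,o)$ to an affine cone $W$ and the second from $W$ to $C$. They conjectured that neither cone depends on the metric. This was confirmed for $W$ by Li and Xu \cite{LX18}, and for $C$ by Li, Wang and Xu \cite{LWX21}. The purpose of this paper is to simplify the proof of the second result.

\subsection{Main results}

\begin{thm}[{\cite[Conjecture 3.22]{DS17}}]\label{t-DS}
The algebraic germ $(M_\infty,o)$ determines the metric tangent cone $C$ as an affine variety.
\end{thm}

The cone $W$ is K-semistable and $C$ is K-polystable, so Theorem \ref{t-DS} reduces to a statement in algebraic geometry.

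\begin{thm}[K-polystable degenerations of log Fano cones]\label{t-cone}
Every K-semistable log Fano cone $(X,D,\xi)$ has a special test configuration whose central fiber is K-polystable. Any two such central fibers are isomorphic as log Fano cones.
\end{thm}

Applied to anticanonical cones, it gives the projective version.

\begin{thm}[K-polystable degenerations of log Fano varieties]\label{t-fano}
Every K-semistable log Fano variety has a K-polystable special degeneration, unique up to isomorphism.
\end{thm}

Along the way we prove that K-polystability can be tested equivariantly.

\begin{thm}[Equivariant K-polystability]\label{t-equiv}
Let $(X,D,\xi)$ be a log Fano cone with torus $T$, and let $T'\supset T$ be a torus acting on $(X,D)$. The cone is K-polystable with respect to $T'$ if and only if it is so with respect to $T$. Likewise, a log Fano variety with a torus action is K-polystable if and only if it is equivariantly K-polystable.
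\end{thm}

These theorems are due to \cite{LWX21}, where the last one is stated for log Fano varieties. We keep the plan of that paper. Its core is to complete two special degenerations with zero Futaki invariant to a square
\[
\xymatrix@R=1.5pc{
(X,D)\ar@{~>}[r]\ar@{~>}[d] & (X_2,D_2)\ar@{~>}[d]\\
(X_1,D_1)\ar@{~>}[r] & (X',D')
}
\]
by constructing a family $\fX\to\bA^2$ with central fiber $X'$. One has to show that $\fX$ is of finite type and that $(X',D')$ is klt. In \cite{LWX21} the central fiber is first shown to be semi-log canonical by the ACC theorem of \cite{HMX14}, and then to be klt by the special degeneration theorem of \cite{LX14}. Irregular cones require a second pass, with Diophantine approximation and an extension of part of \cite{LX14} by means of index characters. The construction was later developed into $\Theta$-reductivity and S-completeness; see \cite{BX19,ABHX20}, \cite[Chapter 8]{Xu25}, and \cite[Section 6.3]{HMQ26} for Fano fibration germs.

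Here the singularities of $\fX$ are read off from one inequality. The coordinate ring of $\fX$ is free over that of $\bA^2$. We show that the log discrepancy of an invariant valuation $w$ over $\fX$, for the boundary that includes the two axes, is at least a weighted average of the values of $w$ on a homogeneous basis of this ring. These values are nonnegative, so the pair is log canonical. If the center of $w$ does not contain $X'$, a suitable choice of basis makes the average positive. Hence every log canonical center contains $X'$, and adjunction shows that $(X',D')$ is klt. This step, Proposition \ref{p-centers}, is the main new point. It replaces the uses of \cite{HMX14} and \cite{LX14} and the separate treatment of irregular cones.

Several ingredients are borrowed. The symmetric bigraded description of $\fX$ appears in \cite{BX19,ABHX20}. Bases adapted to two filtrations come from \cite{AZ22,XZ21}, and Zhuang's survey \cite{Zhu23} sketches their use for the finite generation needed here. Proposition \ref{p-boundary} is a variant of an argument of Xu and Zhuang \cite{XZ21}, who combine the derivative computation of \cite{Li17} with the summation formula for multiplier ideals. Multiplying by a high power of one function to make an asymptotic inequality strict is a device found in \cite{LX20,BLQ24,Wan25}. The composition of degenerations and the maximal torus argument in Section \ref{s-main} follow \cite{LWX21}.

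No result of \cite{LWX21} is used. Apart from standard facts, the proof of Theorem \ref{t-cone} rests on three earlier theorems that are also inputs to \cite{LWX21}. They are stated as Theorems \ref{t-liu}, \ref{t-bchm} and \ref{t-LX} in Section \ref{s-prelim}, which also sets up test configurations. Section \ref{s-common} constructs the common degeneration, and Section \ref{s-main} deduces the main results.

\medskip
\noindent{\bf Notation and conventions.} Our terminology for singularities is that of \cite{KM98}. Boundaries are effective $\bQ$-divisors. A divisorial valuation is a positive multiple of some $\ord_E$. The log discrepancy of a valuation $v$ is $A_{X,D}(v)$, or $A(v)$ when the pair is $(X,D)$. The trivial valuation has log discrepancy $0$.

\section{Preliminaries}\label{s-prelim}

\subsection{Normalized volumes and finite generation}

Let $(X,D)$ be a klt pair of dimension $n$ with $X=\Spec R$, and let $x$ be a closed point with ideal $\fm$. The normalized volume \cite{Li18} of a valuation $v$ centered at $x$ is $\hvol(v)=A(v)^n\vol(v)$. For a graded sequence $\fa_\bullet$ of $\fm$-primary ideals, put
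\[
\lct(\fa_\bullet)=\sup_p\, p\cdot\lct(X,D;\fa_p),\qquad
\mult(\fa_\bullet)=\lim_{p\to\infty}\frac{\dim R/\fa_p}{p^n/n!}.
\]
The limit exists by \cite[Theorem 3.8]{LM09}.

\begin{thm}[{\cite[Theorem 27]{Liu18}}]\label{t-liu}
For every such sequence, $\lct(\fa_\bullet)^n\,\mult(\fa_\bullet)\ge\inf_v\hvol(v)$.
\end{thm}

\begin{thm}[\cite{BCHM10}]\label{t-bchm}
Let $(X,\Theta)$ be a klt pair with $X=\Spec R$, and let $E_1,E_2$ be prime divisors over $X$ with $A_{X,\Theta}(E_j)<1$. Then the algebra
$\bigoplus_{a,b\ge0}\{f\in R:\ord_{E_1}f\ge a,\ \ord_{E_2}f\ge b\}$
is finitely generated.
\end{thm}

Indeed, \cite[Corollary 1.4.3]{BCHM10} gives a $\bQ$-factorial model $Y\to X$ that contains $E_1,E_2$ and has no other exceptional divisor. The crepant pullback $(Y,\Theta_Y)$ is a klt pair. As $X$ is affine, we can write $-E_j\sim_\bQ H+G_j$ with $H$ ample and $H,G_j\ge0$. For small rational $\delta>0$, the divisors $-\delta E_j$ are $\bQ$-linearly equivalent over $X$ to the klt adjoint divisors $K_Y+\Theta_Y+\delta H+\delta G_j$. Now apply \cite[Corollary 1.1.9]{BCHM10}.

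\subsection{K-stability of log Fano cones}

Let a torus $T$, with weight lattice $M$ and coweight lattice $N$, act on $(X,D)$. Write $R=\bigoplus_{\alpha\in M}R_\alpha$ and assume $R_0=\bC$. A vector $\xi\in N_\bR$ is a \emph{Reeb vector} if $\la\alpha,\xi\ra>0$ whenever $\alpha\ne0$ and $R_\alpha\ne0$. The triple $(X,D,\xi)$ is then a \emph{log Fano cone}. Each $R_\alpha$ is finite dimensional, and the \emph{vertex} $x$, defined by $\fm=\bigoplus_{\alpha\neq0}R_\alpha$, lies in every nonempty closed invariant subset. We allow $T$ to act with a kernel, since passing to its image changes nothing.

For $\zeta\in N_\bR$, let $\wt_\zeta$ be the valuation $\sum f_\alpha\mapsto\min\{\la\alpha,\zeta\ra:f_\alpha\ne0\}$. For sufficiently divisible $r$, the sheaf $\cO_X(r(K_X+D))$ has a homogeneous generator $\sigma$. Denote its weight by $r\kappa$ and set $A(\zeta)=\la\kappa,\zeta\ra$. On the open cone of Reeb vectors we have $A(\zeta)=A(\wt_\zeta)$, and $\vol(\zeta):=\vol(\wt_\zeta)$ is a smooth function \cite{CS18,LX18}. The Futaki character is the linear form
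\begin{equation}\label{e-fut}
\Fut_X(\zeta)=A(\zeta)+\frac{A(\xi)}{n\,\vol(\xi)}\cdot\frac{d}{d\epsilon}\Big|_{\epsilon=0}\vol(\xi+\epsilon\zeta).
\end{equation}
The same formula defines $\Fut_X$ on the coweights of any larger torus acting on $(X,D)$.

\subsubsection*{Filtrations and test configurations}

A \emph{filtration} is a function $F\colon R\to\bR\cup\{\infty\}$, finite on $R\setminus\{0\}$ and with $F(1)=0$, such that the sets $F^a=\{F\ge a\}$ are $T$-invariant subspaces and $F^aF^b\subset F^{a+b}$. Invariant valuations are examples. A homogeneous basis $(e_i)$ of $R$ is \emph{adapted} to $F$ if each $F^a$ is spanned by some of the $e_i$. Any two filtrations have a common adapted basis, because two flags in $R_\alpha$ do.

By the Rees correspondence (cf.\ \cite[Section 2.5]{BHJ17}), a $T$-equivariant \emph{test configuration} of $(X,D,\xi)$ amounts to a $\bZ$-valued filtration $F$ for which
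\[
\cX=\Spec\bigoplus_{a\in\bZ}F^at^{-a}\longrightarrow\bA^1
\]
is of finite type. It carries the closure $\cD$ of $D\times\bG_m$, and a $\bG_m$-action for which $F^at^{-a}$ has weight $a$. We call the generator $\eta$ of this action the \emph{coweight} of $\cX$. The torus $T\times\la\eta\ra$ acts on the central fiber $X_0=\Spec\gr_FR$. If $X_0$ is normal, we put $D_0=\cD|_{X_0}$.

\begin{defn}
The test configuration is \emph{special} if $\cX$ is normal, $K_\cX+\cD$ is $\bQ$-Cartier and $(X_0,D_0)$ is klt. In that case $\Fut(\cX):=\Fut_{X_0}(\eta)$, and we call $\cX$ \emph{null} if it is special with $\Fut(\cX)=0$. It is a \emph{product} if $F=\wt_\lambda$ for a one-parameter subgroup $\lambda$ of $\Aut(X,D)$ that commutes with $T$ (but need not lie in $T$).

The cone is \emph{K-semistable} if $\Fut(\cX)\ge0$ for all special $\cX$. It is \emph{K-polystable} if, in addition, every null test configuration is a product.
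\end{defn}

Since $\vol$ is homogeneous of degree $-n$, formula \eqref{e-fut} gives the generalized Futaki invariant of \cite{LWX21}. If the cone is K-semistable, the products given by $\pm\lambda$ show that
\begin{equation}\label{e-vanish}
\Fut_X(\lambda)=0\quad\text{for every $\lambda\colon\bG_m\to\Aut(X,D)$ commuting with $T$.}
\end{equation}

\begin{thm}[{\cite[Theorem 2.34]{LX18}}]\label{t-LX}
A log Fano cone $(X,D,\xi)$ is K-semistable if and only if $\wt_\xi$ minimizes $\hvol$ among the valuations centered at $x$. In particular, K-semistability does not depend on the choice of $T$.
\end{thm}

If $X_0$ is integral, then $F$ is a valuation. \emph{Twisting} by $\zeta\in N$ adds $\la\alpha,\zeta\ra$ to $F$ on $R_\alpha$. It replaces $\eta$ by $\eta+\zeta$ and leaves the $T$-equivariant family $(\cX,\cD)\to\bA^1$ unchanged. After twisting by a large integral Reeb vector, this valuation is centered at $x$.

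\subsubsection*{Log discrepancies on Rees families}

Let $\ell\in\{1,2\}$, and let $v_1,\dots,v_\ell$ be $T$-invariant $\bZ$-valued valuations centered at $x$. Put
\begin{equation}\label{e-rees}
\fR=\bigoplus_{a\in\bZ^\ell}\{f\in R: v_j(f)\ge a_j\text{ for all }j\}\,t^{-a}\ \subset\ R[t_1^{\pm1},\dots,t_\ell^{\pm1}].
\end{equation}
Suppose that $\fR$ is finitely generated. Then $T\times\bG_m^\ell$ acts on $\fX=\Spec\fR$, and there is a birational morphism $\rho\colon\fX\to X\times\bA^\ell$, which is an isomorphism over $\bG_m^\ell$. Let $\fD$ be the closure of $D\times\bG_m^\ell$, and set
\[
\fX_j=\dv_\fX(t_j),\qquad\Delta=\fD+\sum\fX_j,\qquad \Delta_0=D\times\bA^\ell+\sum\dv_{X\times\bA^\ell}(t_j).
\]

\begin{lem}\label{l-rees}
The variety $\fX$ is normal, the $\fX_j$ are prime divisors, the $v_j$ are divisorial, and
\begin{equation}\label{e-crepant}
K_\fX+\Delta=\rho^*(K_{X\times\bA^\ell}+\Delta_0)+\sum A(v_j)\,\fX_j .
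\end{equation}
If $w$ is a $T\times\bG_m^\ell$-invariant divisorial valuation over $\fX$ and $u=w|_{\bC(X)}$, then $u$ is divisorial or trivial, and
\begin{equation}\label{e-disc}
A_{\fX,\Delta}(w)=A(u)-\sum w(t_j)A(v_j).
\end{equation}
\end{lem}

\begin{proof}
Extend $v_j$ by $\tilde v_j(\sum f_at^a)=\min_a(v_j(f_a)+a_j)$. Inside $R[t_1^{\pm1},\dots,t_\ell^{\pm1}]$, the ring $\fR$ is cut out by the conditions $\tilde v_j\ge0$, and $t_j\fR=\fR\cap\{\tilde v_j>0\}$. So $\fR$ is normal, $\fX_j$ is prime and $\tilde v_j=\ord_{\fX_j}$.

By \cite[Lemma 4.1]{BHJ17}, $u$ is trivial or equal to some $c\cdot\ord_E$. Invariance gives $w(\sum f_at^a)=\min_a(u(f_a)+\sum a_jw(t_j))$. Thus $w$ is monomial with respect to $E\times\bA^\ell$ and the divisors $(t_j=0)$. The latter have coefficient $1$ in $\Delta_0$, so $A_{X\times\bA^\ell,\Delta_0}(w)=A(u)$. Taking $w=\tilde v_j$ shows that $v_j$ is divisorial and proves \eqref{e-crepant}. Then \eqref{e-disc} follows for all $w$.
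\end{proof}

\subsubsection*{The $S$-invariant and the Futaki invariant}

Call a filtration $F$ \emph{bounded} if there is a constant $C$ with $0\le F(f)\le C\,\wt_\xi(f)$ for all homogeneous $f\ne0$. By Izumi's inequality \cite[Theorem 3.1]{Li18}, invariant divisorial valuations centered at $x$ are bounded. Let $F$ be bounded, take an adapted basis $(e_i)$, and write $d_i=\wt_\xi(e_i)$. For $\tau>0$ put
\[
S_\tau(F)=c_0\,\tau^{n+1}\sum_iF(e_i)\,e^{-\tau d_i},\qquad c_0=\frac{A(\xi)}{n\,\vol(\xi)}.
\]
This does not depend on the adapted basis. For an arbitrary homogeneous basis, the right side is at most $S_\tau(F)$. For $\epsilon\ge0$ consider the graded sequence of $\fm$-primary ideals
\[
\fa^\epsilon_p=\operatorname{span}\{e_i:\ d_i+\epsilon F(e_i)\ge p\}.
\]

\begin{lem}\label{l-S}
The limit $S(F)=\lim_{\tau\to0}S_\tau(F)$ exists, and
$\mult(\fa^\epsilon_\bullet)=\vol(\xi)-\epsilon S(F)/c_0+O(\epsilon^2)$.
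\end{lem}

\begin{proof}
The number of $i$ with $d_i+\epsilon F(e_i)<p$ is $(\mult(\fa^\epsilon_\bullet)+o(1))\,p^n/n!$. Summation by parts gives
\[
\mult(\fa^\epsilon_\bullet)=\lim_{\tau\to0}\tau^n\sum_ie^{-\tau d_i}e^{-\tau\epsilon F(e_i)} .
\]
Use $|e^{-z}-1+z|\le z^2$ with $z=\tau\epsilon F(e_i)\ge 0$. Since $F(e_i)\le Cd_i$ and $\tau^{n+2}\sum d_i^2e^{-\tau d_i}$ is bounded for $\tau\le1$, the total error is $O(\epsilon^2)$ uniformly in $\tau$. So the upper and lower limits of $S_\tau(F)$ both equal $c_0(\vol(\xi)-\mult(\fa^\epsilon_\bullet))/\epsilon+O(\epsilon)$. Let $\epsilon\to0$.
\end{proof}

\begin{lem}\label{l-fut}
Let $\cX$ be a test configuration whose central fiber $(X_0,D_0)$ is normal and klt. Then $\cX$ is special, and $\Fut_{X_0}=\Fut_X$ on $N_\bR$. If its valuation $v$ is centered at $x$, then $\Fut(\cX)=A(v)-S(v)$.
\end{lem}

\begin{proof}
After a twist we may assume that $v$ is centered at $x$. Lemma \ref{l-rees} with $\ell=1$ shows that $\cX$ is special. By \eqref{e-crepant}, the form $t^{-rA(v)}\sigma\otimes(dt/t)^{\otimes r}$ generates $r(K_\cX+\cD+X_0)$. Its residue generates $r(K_{X_0}+D_0)$ and has weight $(r\kappa,rA(v))$. Thus $A_{X_0}=A$ on $N_\bR$ and $A_{X_0}(\eta)=A(v)$. Moreover $\vol_{X_0}=\vol$ on the Reeb vectors of $T$, and $\vol_{X_0}(\xi+\epsilon\eta)=\mult(\fa^\epsilon_\bullet)$ for $F=v$. Both formulas now follow from \eqref{e-fut} and Lemma \ref{l-S}.
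\end{proof}

\section{Common degenerations of log Fano cones}\label{s-common}

Throughout this section $(X,D,\xi)$ is K-semistable.

\subsection{Statement and outline of the proof}

\begin{thm}\label{t-common}
For $j=1,2$, let $\cX^{(j)}$ be a null test configuration of $(X,D,\xi)$ with central fiber $(X_j,D_j)$ and coweight $\eta_j$. There is a log Fano cone $(X',D',\xi)$ which, for each $j$, is the central fiber of a $T\times\la\eta_j\ra$-equivariant null test configuration of $(X_j,D_j,\xi)$.
\end{thm}

The two test configurations will be the restrictions of the family \eqref{e-rees} to the coordinate axes. We first show that $S(F)$ is almost attained by a klt boundary made from an adapted basis. This yields both the finite generation of \eqref{e-rees} and the inequality $A\ge S$. The inequality then locates the log canonical centers of the family.

\subsection{Klt boundaries from an adapted basis}

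The next lemma is a consequence of the summation formula of Musta\c{t}\u{a} and Takagi \cite{Mus02,Tak06}. It also follows directly from the connectedness theorem, as we now show.

\begin{lem}\label{l-sum}
Let $f_1,\dots,f_m\in R$ be nonzero and let $c\ge0$ be rational. If $(X,D+(f_1,\dots,f_m)^c)$ is klt at $x$, then there are rational $\lambda_i\ge0$ with $\sum\lambda_i=c$ such that $(X,D+\sum\lambda_i\dv f_i)$ is klt at $x$.
\end{lem}

\begin{proof}
We use induction on $m$, with $D$ an arbitrary boundary. Let $m\geq 2$ and $\fb=(f_2,\dots,f_m)$. It suffices to find a rational $\lambda\in[0,c]$ such that $(X,D+\lambda\dv f_1+\fb^{c-\lambda})$ is klt at $x$.

Take a log resolution $\mu\colon Y\to X$ on which $(f_1)$, $\fb$ and $(f_1)+\fb$ define divisors $G+P$, $G+Q$ and $G$. Then $P$ and $Q$ are effective with disjoint supports. Write $K_Y+D_Y=\mu^*(K_X+D)$ and
\[
B_\lambda=D_Y+cG+\lambda P+(c-\lambda)Q .
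\]
Consider only components that meet $\mu^{-1}(x)$. By hypothesis their coefficients in $D_Y+cG$ are less than $1$, and we want the same for $B_\lambda$. The set of $\lambda$ for which a component of $P$ has coefficient $\ge1$ in $B_\lambda$ is empty or of the form $[\lambda',c]$ with $\lambda'>0$ rational. For $Q$, the corresponding set is empty or of the form $[0,\lambda'']$ with $\lambda''<c$ rational.

Now $-(K_Y+B_\lambda)$ is $\mu$-nef and $\mu_*B_\lambda$ is effective. By \cite[Theorem 5.48]{KM98}, for rational $\lambda$ the union of the components of coefficient $\ge1$ is connected near $\mu^{-1}(x)$. It therefore cannot include components of both $P$ and $Q$. So the two sets are disjoint, and some rational $\lambda\in[0,c]$ lies in neither.
\end{proof}

\begin{prop}\label{p-boundary}
Let $F$ be a bounded filtration with adapted basis $(e_i)$, and let $\delta>0$. There is a finite sum $\Gamma=\sum\lambda_i\dv e_i$, with $\lambda_i\in\bQ_{\ge0}$, such that $(X,D+\Gamma)$ is klt and
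\[
\sum\lambda_iF(e_i)>S(F)-\delta .
\]
In particular, $A(u)\ge S(u)$ for every $T$-invariant divisorial valuation $u$ centered at $x$.
\end{prop}

\begin{proof}
By Theorems \ref{t-liu} and \ref{t-LX} and Lemma \ref{l-S},
\[
\lct(\fa^\epsilon_\bullet)\ \ge\ A(\xi)\left(\frac{\vol(\xi)}{\mult(\fa^\epsilon_\bullet)}\right)^{1/n}=A(\xi)+\epsilon S(F)+O(\epsilon^2).
\]
So for small $\epsilon>0$ there are an integer $p$ and a positive rational $c<\lct(X,D;\fa^\epsilon_p)$ with $pc>A(\xi)+\epsilon(S(F)-\delta)$. The ideal $\fa^\epsilon_p$ is generated by finitely many $e_i$. Applying Lemma \ref{l-sum} to them gives $\Gamma$ with $\sum\lambda_i=c$. The pair $(X,D+\Gamma)$ is klt at $x$ and $T$-invariant, so it is klt. In particular $\sum\lambda_id_i=\wt_\xi(\Gamma)\le A(\xi)$. Hence
\[
A(\xi)+\epsilon\sum\lambda_iF(e_i)\ \ge\ \sum\lambda_i\big(d_i+\epsilon F(e_i)\big)\ \ge\ pc\ >\ A(\xi)+\epsilon(S(F)-\delta).
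\]
For $F=u$ this gives $A(u)>u(\Gamma)>S(u)-\delta$, and $\delta$ is arbitrary.
\end{proof}

\subsection{Proof of Theorem \ref{t-common}}

By \eqref{e-vanish} and Lemma \ref{l-fut}, twisting preserves the hypotheses, and it does not affect the conclusion. So we may assume that $\cX^{(j)}$ is given by a valuation $v_j$ centered at $x$. Then $v_j=m_j\ord_{E_j}$ for a positive integer $m_j$, and
\begin{equation}\label{e-null}
A(v_j)=S(v_j).
\end{equation}
Let $\fR$ be the algebra \eqref{e-rees} of $v_1,v_2$.

\begin{lem}\label{l-fg}
The algebra $\fR$ is finitely generated.
\end{lem}

\begin{proof}
Choose a basis $(e_i)$ adapted to $v_1$ and $v_2$. The subspaces
$F^c=\sum_{a+b\ge c}\{v_1\ge a\}\cap\{v_2\ge b\}$
define a bounded filtration. The basis is adapted to it, with $F(e_i)=v_1(e_i)+v_2(e_i)$. By \eqref{e-null}, $S(F)=A(v_1)+A(v_2)$. Proposition \ref{p-boundary} with $\delta=1$ gives a klt pair $(X,D+\Gamma)$ with
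\[
A_{X,D+\Gamma}(v_1)+A_{X,D+\Gamma}(v_2)=S(F)-\sum\lambda_iF(e_i)<1 .
\]
Both summands are positive, so $A_{X,D+\Gamma}(E_j)<1$ for $j=1,2$. The algebra of Theorem \ref{t-bchm} is therefore finitely generated. It embeds in $\fR$ by sending $f$ of degree $(a,b)$ to $ft_1^{-m_1a}t_2^{-m_2b}$, and its image generates $\fR$ together with $t_1$ and $t_2$.
\end{proof}

We may now use the notation of Lemma \ref{l-rees}. Let $X'=\Spec\fR/(t_1,t_2)$. It is a nonempty Cartier divisor in the variety $\fX_1$, so it has pure dimension $n$. For the rest of this section, ``homogeneous'' and ``invariant'' on $\fX$ refer to $T\times\bG_m^2$.

If $(e_i)$ is adapted to $v_1$ and $v_2$, the elements
\[
\tilde e_i=e_i\,t_1^{-v_1(e_i)}t_2^{-v_2(e_i)}
\]
form a basis of $\fR$ over $\bC[t_1,t_2]$. Conversely, every homogeneous basis of $\fR$ arises in this way. By the graded Nakayama lemma on each $T$-weight space, homogeneous elements of $\fR$ that are linearly independent on $X'$ extend to such a basis.

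\begin{prop}\label{p-centers}
The pair $(\fX,\Delta)$ is log canonical, and each of its log canonical centers contains $X'$.
\end{prop}

\begin{proof}
Using an equivariant log resolution and the blowups of its strata, we need only consider $w=\ord_E$ for invariant prime divisors $E$ over $\fX$. Put $p=w(t_1)$, $q=w(t_2)$ and $u=w|_{\bC(X)}$. If $p=q=0$, the center of $w$ meets the klt open set $(X,D)\times\bG_m^2$, so $A_{\fX,\Delta}(w)>0$. Otherwise $u$ is centered at $x$, because $\fm\,t_1^{-1}t_2^{-1}\subset\fR$. Then \eqref{e-disc}, Proposition \ref{p-boundary} and \eqref{e-null} give
\[
A_{\fX,\Delta}(w)\ \ge\ S(u)-pS(v_1)-qS(v_2).
\]
For any $\tau>0$ and any homogeneous basis $(\tilde e_i)$ of $\fR$, we have $w(\tilde e_i)=u(e_i)-pv_1(e_i)-qv_2(e_i)$. Since $(e_i)$ is adapted to $v_1$ and $v_2$, it follows that
\begin{equation}\label{e-key}
S_\tau(u)-pS_\tau(v_1)-qS_\tau(v_2)\ \ge\ c_0\,\tau^{n+1}\sum_iw(\tilde e_i)\,e^{-\tau d_i}.
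\end{equation}
As $w\ge0$ on $\fR$, letting $\tau\to0$ shows that $A_{\fX,\Delta}(w)\ge0$.

Suppose that the center $Z$ of $w$ does not contain some irreducible component $V$ of $X'$. Both are invariant, so there is a homogeneous $f\in\fR$ that vanishes on $Z$ but not on $V$. Then $w(f)\ge1$. Choose homogeneous $g_1,\dots,g_n\in\fR$ that are algebraically independent on $V$. For each $k\ge1$, the $k^n$ elements
\[
f^kg_1^{j_1}\cdots g_n^{j_n},\qquad 0\le j_1,\dots,j_n<k,
\]
are linearly independent on $V$, so they extend to a homogeneous basis of $\fR$. Each has $w$-value at least $k$ and $\xi$-weight at most $Ck$, where $C$ does not depend on $k$. With this basis and $\tau=1/k$, the right side of \eqref{e-key} is at least
\[
c_0\,k^{-n-1}\cdot k^n\cdot k\,e^{-C}=c_0\,e^{-C}.
\]
The left side does not involve the basis. Letting $k\to\infty$ gives $A_{\fX,\Delta}(w)\ge c_0e^{-C}>0$.
\end{proof}

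\begin{proof}[Proof of Theorem \ref{t-common}]
We apply adjunction twice. An lc place of $(\fX,\fD+\fX_1)$ is an lc place of $(\fX,\Delta)$ with center not contained in $\fX_2$. By Proposition \ref{p-centers}, this center strictly contains $X'$, so it is a divisor. Hence $(\fX,\fD+\fX_1)$ is plt, and $\fX_1$ is normal by \cite[Proposition 5.51]{KM98}. As $\fX_1$ is Cartier,
\[
(K_\fX+\Delta)|_{\fX_1}=K_{\fX_1}+\fD|_{\fX_1}+X' .
\]
Restricting a log resolution shows that $(\fX_1,\fD|_{\fX_1}+X')$ is lc and that its lc centers are lc centers of $(\fX,\Delta)$. So they all contain $X'$. Every component of $X'$ must have coefficient exactly $1$ in this boundary, and is thus an lc center. It follows that $X'$ is a prime divisor of $\fX_1$, that it is not contained in $\fD$, and that it is the only lc center. The pair is therefore plt. By \cite[Theorem 5.50 and Proposition 5.51]{KM98}, $X'$ is normal and $(X',D')$ is klt, where $D'=(\fD|_{\fX_1})|_{X'}$.

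At the codimension one points of $X'$, the fiber $X'$ is smooth, and hence so is $\fX$. So $D'=\fD|_{X'}$, and exchanging the indices $1$ and $2$ leads to the same pair $(X',D')$.

Over $t_2\ne0$ the family $(\fX,\fD)$ is $(\cX^{(1)},\cD^{(1)})\times\bG_m$. Thus $\fX_1\to\bA^1_{t_2}$ is a $T\times\la\eta_1\ra$-equivariant special test configuration of $(X_1,D_1)$, with central fiber $(X',D')$ and coweight $\eta_2$. The symmetric statement holds for $\fX_2$. Lemma \ref{l-fut}, applied to $\fX_2$ and the torus $T\times\la\eta_2\ra$, gives
\[
\Fut(\fX_1)=\Fut_{X'}(\eta_2)=\Fut_{X_2}(\eta_2)=0 .
\]
In the same way $\Fut(\fX_2)=0$.
\end{proof}

\section{Proofs of the main results}\label{s-main}

\subsection{Two lemmas on special degenerations}

The following lemmas are of a standard kind. Both use a simple fact: if the initial forms of homogeneous elements $z_1,\dots,z_m$ generate $\gr_FR$, then $F^a$ is spanned by the monomials $\prod z_i^{k_i}$ with $\sum k_iF(z_i)\ge a$.

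\begin{lem}\label{l-compose}
Let $\cX$ be a null test configuration of $(X,D,\xi)$ with central fiber $(X_1,D_1)$ and coweight $\eta_1$. Let $\cX'$ be a $T\times\la\eta_1\ra$-equivariant special test configuration of $(X_1,D_1,\xi)$ with central fiber $(X_2,D_2)$ and coweight $\eta_2$. For $k\gg0$, the cone $(X,D,\xi)$ has a special test configuration with central fiber $(X_2,D_2)$, coweight $k\eta_1+\eta_2$ and Futaki invariant $\Fut(\cX')$.

In particular, if $(X,D,\xi)$ is K-semistable, then so is $(X_1,D_1,\xi)$.
\end{lem}

\begin{proof}
Choose nonconstant generators of $\cO(X_2)$ that are homogeneous for $T\times\la\eta_1\ra\times\la\eta_2\ra$. Let $a,b\in\bZ^m$ be the vectors of their weights under $\eta_1,\eta_2$. Lift them to homogeneous elements of $\cO(X_1)$ and then of $R$. This embeds $X$ in $\bA^m$ in such a way that the two degenerations take an ideal $I$ to $\ini_aI$ and then to $\ini_b\ini_aI$.

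Let $I$ be the ideal of $X$ or of a component of $D$. It is homogeneous for a positive grading, and $\ini_{ka+b}I=\ini_b\ini_aI$ for $k\gg0$ by \cite[Proposition 1.13]{Stu96}. So the weight $ka+b$ defines a test configuration with central fiber $X_2$. The limit of $D$ is $D_2$, because taking the associated cycle commutes with flat specialization \cite[Lemma 1.7.2]{Ful98}. By Lemma \ref{l-fut} this test configuration is special, with Futaki invariant
\[
\Fut_{X_2}(k\eta_1+\eta_2)=k\,\Fut_{X_1}(\eta_1)+\Fut(\cX')=\Fut(\cX').
\]
The last assertion follows because, by Theorem \ref{t-LX}, the K-semistability of $X_1$ can be tested $T\times\la\eta_1\ra$-equivariantly.
\end{proof}

Let $\fg(X)$ be the space of derivations of $R$ that preserve each $R_\alpha$ and the ideal of each component of $D$. It is finite dimensional, since $R$ is generated by finitely many $R_\alpha$.

\begin{lem}\label{l-der}
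For a special test configuration $\cX$ we have $\dim\fg(X)\le\dim\fg(X_0)$. If equality holds, then $\cX$ is a product.
\end{lem}

\begin{proof}
Let $\fg^k$ consist of the $\partial\in\fg(X)$ with $\partial F^a\subset F^{a+k}$ for all $a$. With $z_i$ as above, this means that $F(\partial z_i)\ge F(z_i)+k$ for all $i$. So $\fg^k=\fg(X)$ for $k\ll0$ and $\fg^k=0$ for $k\gg0$.

An element $\partial\in\fg^k$ induces a derivation of degree $k$ of $\gr_FR$, which vanishes exactly when $\partial\in\fg^{k+1}$. The induced derivation preserves the initial ideal of each component of $D$. In characteristic zero it then preserves the minimal primes of these ideals, which define the components of $D_0$. We obtain a graded injection $\bigoplus_k\fg^k/\fg^{k+1}\to\fg(X_0)$.

If the dimensions agree, the derivation that multiplies $\gr_F^aR$ by $a$ is induced by some $\partial\in\fg^0$. Then $(\partial-a)F^a\subset F^{a+1}$ for all $a$. Hence $\partial$ is diagonalizable on each $R_\alpha$, and its eigenspaces split $F$. They form a $\bZ$-grading of the ring $R$ for which the ideals of the components of $D$ are homogeneous. This grading is a one-parameter subgroup $\lambda$ of $\Aut(X,D)$ that commutes with $T$, and $F=\wt_\lambda$.
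\end{proof}

\subsection{Torus-equivariant K-polystability}

\begin{proof}[Proof of Theorem \ref{t-equiv} for cones]
By Theorem \ref{t-LX}, we may assume that the cone is K-semistable for all the tori involved. By induction, we may assume that $T'$ is generated by $T$ and a one-parameter subgroup $\lambda$.

Suppose that the cone is K-polystable for $T'$. Let $\cX^{(2)}$ be a $T$-equivariant null test configuration with central fiber $X_2$. Let $\cX^{(1)}$ be the product given by $\lambda$, which is null by \eqref{e-vanish}. Theorem \ref{t-common} gives a special degeneration $X'$ of $X_2$ that is also the central fiber of a $T'$-equivariant null test configuration of $X$. The latter is a product, so $(X',D')\cong(X,D)$ equivariantly. By Lemma \ref{l-der}, applied with the torus $T$,
\[
\dim\fg(X)\le\dim\fg(X_2)\le\dim\fg(X')=\dim\fg(X),
\]
and so $\cX^{(2)}$ is a product.

Conversely, suppose that the cone is K-polystable for $T$. A $T'$-equivariant null test configuration is then split by some $\partial\in\fg(X)$ with $(\partial-a)F^a\subset F^{a+1}$ for all $a$. The $T'$-invariant part of $\partial$ satisfies the same condition, so it splits $F$ compatibly with $T'$.
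\end{proof}

\subsection{Completion of the proofs}

\begin{proof}[Proof of Theorem \ref{t-cone}]
\emph{Existence.} Consider all null test configurations of $(X,D,\xi)$, including the trivial one. For each, with central fiber $(X_1,D_1)$ and coweight $\eta_1$, consider the tori $T_1\subset\Aut(X_1,D_1)$ that contain the image of $T\times\la\eta_1\ra$. Since $\dim T_1\le n$, we can choose these data so that $\dim T_1$ is maximal. The cone $(X_1,D_1,\xi)$ is K-semistable by Lemma \ref{l-compose}. By Theorem \ref{t-equiv}, it suffices to show that every $T_1$-equivariant null test configuration $\cX'$ of this cone is a product.

Let $X_2$ and $\eta_2$ be the central fiber and coweight of $\cX'$. By Lemma \ref{l-compose}, $X_2$ is the central fiber of a null test configuration of $X$ with coweight $k\eta_1+\eta_2$. The torus $T_1$ has the same weights on $X_2$ as on $X_1$, so it acts faithfully on $X_2$. By maximality, the image of $T_1\times\la\eta_2\ra$ in $\Aut(X_2,D_2)$ is $T_1$. Thus $\eta_2$ acts through a coweight $\lambda$ of $T_1$. On the $T_1$-weight space of weight $\alpha$, the filtration of $\cX'$ then takes only the value $\la\alpha,\lambda\ra$. So this filtration is $\wt_\lambda$, as required.

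\emph{Uniqueness.} Let $\cX^{(1)}$ and $\cX^{(2)}$ be special test configurations with K-polystable central fibers $(X_j,D_j,\xi)$. Both are null, by \eqref{e-vanish} applied to $X_j$. The two null test configurations given by Theorem \ref{t-common} must be products. Hence there are $T$-equivariant isomorphisms $(X_1,D_1)\cong(X',D')\cong(X_2,D_2)$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{t-fano} and \ref{t-equiv} for log Fano varieties]
Let $(S,B)$ be a log Fano variety, and choose $r>0$ with $rB$ integral. Let
\[
X=\Spec\bigoplus_{m\ge0}H^0\big(S,-mr(K_S+B)\big),
\]
let $D$ be the cone over $B$, and let $\xi$ generate the grading torus $T=\bG_m$. We use the standard dictionary between $(S,B)$ and $(X,D,\xi)$; see \cite{CS18,Li17,LX20}. Taking anticanonical cones and taking $\operatorname{Proj}$ identify the special test configurations of $(S,B)$ with those of $(X,D,\xi)$, up to twist. This identification respects central fibers, products, torus actions and the sign of the Futaki invariant. So Theorem \ref{t-fano} is a case of Theorem \ref{t-cone}. If a torus $T_S$ acts on $(S,B)$, the equivariant criterion is the case $T'=T\times T_S$ of the statement for cones.
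\end{proof}

\begin{proof}[Proof of Theorem \ref{t-DS}]
We use the same three facts about the limit space as \cite{LWX21}.
\begin{enumerate}
\item The intermediate cone $(W,\xi)$ has a special test configuration with central fiber $(C,\xi)$, and $C$ carries a Ricci-flat K\"ahler cone metric \cite{DS17}.
\item The cone $(W,\xi)$ is K-semistable, and it is determined by the germ $(M_\infty,o)$ up to rescaling $\xi$ \cite[Theorem 1.4]{LX18}.
\item A Fano cone with a Ricci-flat K\"ahler cone metric is K-polystable \cite[Theorem 7.1]{CS19}.
\end{enumerate}
In \cite{CS19}, the condition on a null test configuration is that its central fiber be isomorphic to the given polarized cone. By Lemma \ref{l-der}, this is equivalent to being a product. Rescaling $\xi$ does not change \eqref{e-fut}. Thus $C$ is a K-polystable special degeneration of $W$, and Theorem \ref{t-cone} shows that it is determined by $(M_\infty,o)$.
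\end{proof}

\end{document}
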